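\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Tricriticality, Reentrance and Full Replica-Symmetry Breaking in a \textit{Naive} Spin-Glass Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The naive spin-1 spin glass in a crystal field is studied rigorously, with no assumption of replica symmetry. We prove that the transition is continuous for $2/3\le T<2$, of first order for every $T<2/3$, and reentrant. The replica-symmetric free energy is incorrect at every point of the spin-glass phase. Near the whole critical line, tricritical point included, we construct the exact solution and show that it has full replica-symmetry breaking. The exact first-order line lies strictly below the replica-symmetric one, and near the tricritical point their distance is asymptotic to $K(2/3-T)^8$, with an explicit rational $K$.
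\end{abstract}

\vspace{.75cm}

A spin-1 spin glass in a crystal field can freeze discontinuously and then melt on further cooling. Such systems therefore serve as models of inverse freezing \cite{sch04,cri05}. The standard example is the Ghatak-Sherrington (GS) model \cite{gha77}. Its first-order line was computed in the replica-symmetric (RS) approximation in \cite{cys94}, and Crisanti and Leuzzi \cite{cri04} located it numerically with full replica-symmetry breaking (RSB). Panchenko \cite{pan05} proved a Parisi formula for the model and identified part of its paramagnetic phase. He also pointed out that the RS solution is only a bound, so that it cannot by itself establish a spin-glass phase.

Bray, Sompolinsky and Yu (BSY) \cite{bsy86} showed that the mean-field equations without the Onsager term become exact when each site carries infinitely many spins. Da Costa \cite{cos10} applied this construction to the GS model. Within the RS \emph{Ansatz} he found a continuous line, a tricritical point at $T=2/3$, and a reentrant first-order line, the last by numerical solution. He also reported that the RS spin-glass solution is always unstable. He expected RSB to preserve the continuous line and the tricritical point and to displace the first-order line, and he left the RSB solution open.

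For the Sherrington-Kirkpatrick model, full RSB has recently been proved near the critical temperature by Zhou \cite{zho25}, at all lower positive temperatures by Lopatto \cite{lop26}, and at zero temperature by Chen \cite{che26}. Those results concern spins of fixed length and a continuous transition. In the naive model the terminal condition of the Parisi equation contains an unknown multiplier, and states of different self-overlap compete.

Here we prove da Costa's expectations, construct the full RSB solution near the critical line, and compute the displacement of the first-order line near the tricritical point. In particular, the model is shown to jump from the paramagnet directly into a phase with full RSB.

Each site $i=1,\dots,N$ carries $m$ spins $S_{i\mu}=0,\pm1$, and
\begin{equation}
\mathcal H=-\frac1m\sum_{i<j}\sum_{\mu,\mu'=1}^m J_{ij}S_{i\mu}S_{j\mu'}+D\sum_{i,\mu}S_{i\mu}^2 .
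\end{equation}
The $J_{ij}$ are independent centered Gaussians of variance $1/N$. They form a symmetric matrix $J$ with zero diagonal, whose norm and largest eigenvalue tend to $2$. With $\beta=1/T$, the free energy is $f=-T\lim_N\lim_m(Nm)^{-1}\E\ln Z$. Put
\begin{equation}
p=\frac{2}{e^{\beta D}+2},\qquad \psi(h)=T\ln(1-p+p\cosh\beta h),
\end{equation}
and $V(x)=\sup_h[xh-\psi(h)]$ for $|x|\le1$. Laplace's method for the site magnetizations $x_i=m^{-1}\sum_\mu S_{i\mu}$ gives $f=f_P-G$, where $f_P=-T\ln(1+2e^{-\beta D})$ and
\begin{equation}\label{G}
G=\lim_{N\to\infty}\E G_N,\qquad
G_N=\frac1N\max_{x\in[-1,1]^N}\Big[\frac12\,x\cdot Jx-\sum_iV(x_i)\Big].
\end{equation}
The limit is shown below to exist, and $G_N\to G$ in probability by Gaussian concentration. The system is a paramagnet if $G=0$ and a spin glass if $G>0$. As $T\to0$, $V$ tends uniformly to $\max(D,0)|x|$, which defines the model at $T=0$. We write $f_{RS}$ and $D_{RS}(T)$ for the RS free energy and transition line, and
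\begin{equation}
D_s(T)=T\ln\frac{2(2-T)}{T}
\end{equation}
for the line $T=2p$ found in \cite{cos10}. Our results are the following.

\begin{enumerate}
\item[(i)] For $T\ge2$ the system is paramagnetic. For $0\le T<2$ it is a spin glass exactly when $D<D_c(T)$, where $D_c$ is a continuous function. If $T\ge2/3$, then $D_c=D_s$ and the transition is continuous. If $T<2/3$, then $D_c>D_s$, and both the self-overlap $q$ and the density $\partial f/\partial D$ jump.

\item[(ii)] One has $D_0:=D_c(0)<0.9$, while $\max D_c>\frac43\ln2=0.924\dots$. For every $D$ between $D_0$ and $\max D_c$, the system freezes on cooling and returns to the paramagnet at low temperature. The function $D_c$ is strictly increasing on some interval $(0,T_1]$, and there the glass has more entropy than the coexisting paramagnet.

\item[(iii)] Throughout the spin-glass phase $f>f_{RS}$. For every $0\le T<2/3$ one has $D_c(T)<D_{RS}(T)$.

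\item[(iv)] Let $\mathcal C=\{T=2p,\ 1/3\le p\le1\}$ be the closed critical line. At every spin-glass or coexistence point in a neighborhood of $\mathcal C$, and for each equilibrium self-overlap $q>0$, the Parisi function $\gamma$ is unique, smooth and strictly increasing on all of $[0,q]$.

\item[(v)] As $\tau=2/3-T\downarrow0$,
\begin{gather}
D_c=D_s+\frac{81}{64}\tau^2+O(\tau^3),\label{line}\\
D_{RS}-D_c\sim K\tau^8,\qquad K=\frac{467\cdot3^{14}}{175\cdot2^{15}}=389.5\dots\label{shift}
\end{gather}
The coexisting glass has $q\sim3\tau/4$ and
\begin{equation}\label{shape}
\gamma(qs)\sim162\,q^3(s+6s^3),\qquad0<s<1 .
\end{equation}
\end{enumerate}

We begin with some properties of $V$. It is even, convex and continuous. The even cumulants of a free spin are $p$, $p-3p^2$, $p-15p^2+30p^3,\dots$, and hence
\begin{equation}\label{taylor}
V(x)=\frac a2x^2+bx^4+cx^6+O(x^8),\qquad a=\frac Tp,\quad b=\frac{T(3p-1)}{24p^3},
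\end{equation}
with $c=3/20$ at $T=2/3$, $p=1/3$. In terms of $w=1-p+p\cosh\beta h\ge1$ one has $T\psi''=[(1-p)w-1+2p]/w^2$. This is the variance of a spin, so it is at most $1$. For $p\ge1/3$ it decreases in $w$. Therefore
\begin{equation}\label{conv}
V''\ge T\ \text{ always},\qquad V''\ge a\ \text{ if } p\ge1/3 .
\end{equation}
At $x=\psi'(h)=p\sinh(\beta h)/w$ one also finds
\begin{equation}\label{dV}
\partial_DV=\frac{p(1-p)(\cosh\beta h-1)}{w}
=\frac{(1-p)\,w}{p\,(1+\cosh\beta h)}\,x^2 .
\end{equation}
Thus $\partial_DV\le|x|$, and $\partial_DV/x^2$ lies between $1-p$ and $(1-p)/2p$, the latter being its value at $x=0$. By homogeneity $T\partial_TV=V-D\partial_DV$, so $|\partial_TV|\le Cx^2$ locally for $T>0$.

The limit in Eq.~(\ref{G}) is given by a zero-temperature Parisi formula. Let $0\le q\le1$ and $\lambda\in\mathbb R$, and let $\gamma\ge0$ be bounded and nondecreasing on $[0,q]$. Define
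\begin{equation}\label{phi}
\phi_\lambda(h)=\max_{|x|\le1}\Big[xh+\frac\lambda2x^2-V(x)\Big],
\end{equation}
and let $\Phi(t,h)$ solve
\begin{equation}\label{pde}
\partial_t\Phi+\tfrac12\big(\Phi''+\gamma(t)\Phi'^2\big)=0,\qquad\Phi(q,h)=\phi_\lambda(h),
\end{equation}
where primes denote derivatives in $h$. Set
\begin{gather}
\cP(q;\gamma,\lambda)=\Phi(0,0)-\frac{\lambda q}2-\frac12\int_0^qt\gamma(t)\,dt,\\
P(q)=\inf_{\gamma,\lambda}\cP(q;\gamma,\lambda),\qquad R(q)=\inf_\lambda\cP(q;0,\lambda).
\end{gather}
Then $P\le R$ and $P(0)=R(0)=0$. Being infima of continuous functions, $P$ and $R$ are upper semicontinuous jointly in $q$ and $V$. We claim that
\begin{equation}\label{parisi}
G=\max_{0\le q\le1}P(q).
\end{equation}
The RS approximation is $f_{RS}=f_P-\max R$. Indeed, the stationarity conditions of $\cP(q;0,\lambda)$ are the RS equations of \cite{cos10}, with $\lambda=\beta\bar\chi$. A step function $\gamma$ describes finitely many steps of RSB, and a strictly increasing one describes full RSB.

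To prove Eq.~(\ref{parisi}) we take a zero-temperature limit, as was done for Ising spins in \cite{auf17}. Theorem 2 of \cite{pan05} says the following for a probability measure $\nu$ of bounded support and any $\kappa>0$. The quantity
\[
F_{N,\kappa}=\frac1{\kappa N}\,\E\ln\int\exp\kappa\Big[\frac12x\cdot Jx-\sum_iV(x_i)\Big]d\nu^N
\]
tends to $\sup_q\inf_{\gamma,\lambda}\cP$ as $N\to\infty$. Here $q$ runs between the extreme values of $x^2$, $\gamma$ runs over nondecreasing step functions with values in $[0,\kappa]$, and $\phi_\lambda$ is replaced by
\[
\phi^\kappa_\lambda(h)=\kappa^{-1}\ln\int\exp\kappa\big[xh+\lambda x^2/2-V(x)\big]d\nu .
\]
First let $\nu$ be uniform on $[-1,1]$. Then $\phi_\lambda^\kappa\le\phi_\lambda$. The infima of $\cP$ over $\lambda$ and $\gamma\le\kappa$ are upper semicontinuous in $q$ and decrease to $P$ as $\kappa\to\infty$, so their maxima decrease to $\max P$. Next let $\nu$ be uniform on $[-1-\delta,1+\delta]$, with $\delta=1/\kappa$ and $V(x)=V(1)$ for $|x|>1$. Jensen's inequality on $[x-\delta,x+\delta]$ gives $\phi_\lambda^\kappa\ge\phi_\lambda+\lambda\delta^2/6-o(1)$, uniformly in $h$ and $\lambda$. At self-overlap $q+\delta^2/3$ the term $\lambda\delta^2/6$ cancels. The extra time interval can only increase $\Phi$, by convexity in $h$, and it changes $\int t\gamma$ by $O(\kappa\delta^2)$. Hence $\lim_NF_{N,\kappa}\ge P(q)-o(1)$. For both choices of $\nu$, $F_{N,\kappa}-\E G_N\to0$ as $\kappa\to\infty$, uniformly in $N$, because $\E\|J\|$ is bounded and $V$ is uniformly continuous. This proves Eq.~(\ref{parisi}).

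A shift of $\lambda$ shows that adding $\epsilon x^2$ to $V$ subtracts $\epsilon q$ from $P(q)$. Consequently, for any real $\epsilon$,
\begin{equation}\label{comp}
V_2\ge V_1+\epsilon x^2\quad\Longrightarrow\quad P_2(q)\le P_1(q)-\epsilon q .
\end{equation}
By convexity in $\epsilon$, the value of $N^{-1}\sum x_i^2$ at a maximizer in Eq.~(\ref{G}) lies asymptotically between the smallest and the largest maximizer of $P$. We call the maximizers of $P$ the equilibrium self-overlaps.

Let us now locate the transition and prove (i) for $T>0$. Throughout, $z$ is a standard Gaussian. Since $\|J\|\to2$, we have $G=0$ whenever $V\ge x^2$. By Eqs.~(\ref{conv}) and (\ref{dV}), this holds for $T\ge2$ and also for large $D$. For a lower bound, add a negligible Gaussian diagonal to $J$ to make its law orthogonally invariant. Its top eigenvector is then uniform on the sphere. Normalize this vector to squared length $qN$ and truncate its entries at $\pm1$, which causes an error exponentially small in $1/q$. This trial vector gives
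\begin{equation}\label{trial}
G\ge(1-a/2)\,q-3bq^2-O(q^3).
\end{equation}
So $G>0$ when $a<2$, that is, when $D<D_s$. Since $G$ is continuous and nonincreasing in $D$, there is a single finite threshold $D_c\ge D_s$. The bounds on $\partial_TV$ and $\partial_DV$ show that a change $dT$ is dominated by a change $C|dT|$ in $D$. Hence $D_c$ is locally Lipschitz on $(0,2)$.

On $\mathcal C$, Eq.~(\ref{conv}) gives $V\ge x^2$, so $D_c=D_s$ for $T\ge2/3$. Moreover $\phi_1(h)\le h^2/2$ there, with strict inequality for $|h|>1$. Thus
\begin{equation}\label{neg}
R(q)\le\E\phi_1(\sqrt q\,z)-q/2<0\qquad\text{on }\mathcal C,\text{ for all }q>0 .
\end{equation}
By semicontinuity, all $q$ with $R(q)\ge0$ tend to zero uniformly as $\mathcal C$ is approached. This includes the equilibrium self-overlaps. Eq.~(\ref{comp}) then gives $G=o(D_c-D)$, and the transition is continuous.

For $T<2/3$ we have $a=2$ and $b<0$ at $D_s$. Eq.~(\ref{trial}) gives $G>0$ there, so $D_c>D_s$ and $a>2$ at $D_c$. To obtain a jump we must exclude all states of small $q$, including those concentrated on a few sites. Suppose that
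\begin{equation}\label{W}
V\ge W,\qquad\inf_{x\ne0}\frac{W(x)}{x^2}>\frac12,\qquad\liminf_{x\to0}\frac{W(x)}{x^2}>1 .
\end{equation}
For the potential $W$ and $\lambda=1$, the maximizer in Eq.~(\ref{phi}) is $O(|h|)$. Hence $\phi_1(h)/h^2$ is bounded, and its upper limit at $h=0$ is less than $1/2$. By dominated convergence there is $q_0>0$, depending only on $W$, such that
\begin{equation}\label{gap}
P(q)\le R(q)<0\qquad(0<q\le q_0).
\end{equation}

To verify Eq.~(\ref{W}), choose signs $\sigma_i$ one at a time so that $\sigma_i\sum_{j<i}J_{ij}\sigma_j\ge0$. Then $\sigma\cdot J\sigma/2N\to\frac23\sqrt{2/\pi}>0.53$. Using multiples of $\sigma$ in Eq.~(\ref{G}), we see that $G=0$ forces $V\ge0.53\,x^2$. So Eq.~(\ref{W}) holds in a neighborhood of $(T,D_c)$, with $W$ equal to the potential at that point minus a small multiple of $x^2$. Every equilibrium self-overlap of the nearby glass therefore exceeds $q_0$. By semicontinuity, $P(q)=0$ at $D_c$ for some $q>q_0$. Since $p<1/3$, Eqs.~(\ref{dV}) and (\ref{comp}) also give
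\begin{equation}\label{slope}
G(D)-G(D')\ge\tfrac23\,q_0\,(D'-D)
\end{equation}
for $D<D'<D_c$ in this neighborhood. The density thus jumps by at least $2q_0/3$.

At zero temperature $V=D|x|$ for $D>0$, and the preceding argument gives $D_0>0.53$. An upper bound comes from the RS calculation of \cite{cys94,cos10}. Let $n(s)$ and $Q(s)$ be the density and upper tail of $z$. Write $q=2Q(s)$ with $s\ge0$, and take $\lambda=2(D-s\sqrt q)$. Since $s^2q\le s^2e^{-s^2/2}\le2/e$, this $\lambda$ is positive for $D\ge0.86$. Then $\phi_\lambda(h)=(|h|-s\sqrt q)_+$, and
\begin{equation}
R(q)\le q\Big(\sqrt{2n(s)^2/Q(s)}-D\Big).
\end{equation}
The function $\ln(2n^2/Q)$ has derivative $n/Q-2s$. Its second derivative is at most $-1$, because $1-(n/Q)'$ is the variance of $z$ given $z>s$. At $s=0.6$, the tabulated values $n=0.333225$ and $Q=0.274253$ give $2n^2/Q<0.80976$ and $|n/Q-2s|<0.0151$. Hence $2n^2/Q<0.80976\,e^{0.00012}<0.81$ for all $s$, and $D_0<0.9$.

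To connect this with positive temperatures, take
\[
W(x)=\max_{|h|\le0.52}\,(xh-h^2/40).
\]
The ratio $W/x^2$ equals $10$ near $x=0$ and decreases to a value above $0.51$ at $|x|=1$. Since $\psi''(h)\le2\beta e^{-\beta(D-|h|)}$, we have $V\ge W$ for all $D\ge0.53$ and all small $T\ge0$. So Eqs.~(\ref{gap}) and (\ref{slope}) hold there with a single $q_0$. If $D>D_0$ and $q\ge q_0$, Eq.~(\ref{comp}) and the uniform convergence of $V$ give $P(q)\le-(D-D_0)q_0+o(1)$ as $T\to0$. Thus $G=0$ for small $T$. If $D<D_0$, uniform convergence gives $G>0$ for small $T$. Therefore $D_c(T)\to D_0$, which completes (i). Also $D_s(2/3)=\frac43\ln2$ and $D_s'(2/3)=\ln4-\frac32<0$, so $\max D_c>\frac43\ln2$. The reentrance asserted in (ii) follows.

The rest of (ii) requires a lower bound on the entropy of the glass. Take a spin-glass point near $(0,D_0)$ with $T>0$. Let $x$ be a maximizer in Eq.~(\ref{G}) and put $h=Jx$, so that $x_i=\psi'(h_i)$. We claim that there is a fixed $\delta>0$ such that, with probability tending to one, at least $\delta N$ sites satisfy
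\begin{equation}\label{window}
\delta\le|h_i|\le2D_0-\delta .
\end{equation}
Let $\epsilon$ denote quantities that become arbitrarily small when we take $\delta$ small, then $(T,D)$ close to $(0,D_0)$, and then $N$ large. With high probability $\|J\|\le3$ and $0\le G_N\le\epsilon$. Also $\|x\|_1\ge q_0N/2$, by Eq.~(\ref{slope}) and $\partial_DV\le|x|$.

Suppose that fewer than $\delta N$ sites satisfy Eq.~(\ref{window}). Put $\sigma_i=\operatorname{sign}h_i$ if $|h_i|>2D_0-\delta$, and $\sigma_i=0$ otherwise. Then $\|x-\sigma\|_2^2\le\epsilon N$ and $\|\sigma\|_1\ge q_0N/3$. From $x\cdot h=2\sum V(x_i)+2NG_N$ we get $|\sigma\cdot h-2D_0\|\sigma\|_1|\le\epsilon N$. Each nonzero term of $\sigma\cdot h$ exceeds $2D_0-\delta$, and the other sites have $\sum|h_i|\le3\delta N$. It follows that $\|h-2D_0\sigma\|_1\le\epsilon N$, and hence
\[
\|J\sigma-2D_0\sigma\|_1\le\epsilon N .
\]
For fixed $\sigma$, the Gaussian vector $J\sigma$ has covariance at least $(\|\sigma\|_1-2)/N\ge q_0/4$ times the identity. An $\ell^1$ ball of radius $\epsilon N$ has volume at most $(2e\epsilon)^N$. The probability that any of the $3^N$ vectors $\sigma$ behaves in this way is therefore at most $(6e\epsilon)^N(\pi q_0/2)^{-N/2}$, which tends to zero. This proves the claim.

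Now $f_P+V(x_i)$ is the minimum of $D\langle S^2\rangle-T\times\text{entropy}$ over laws of one spin with mean $x_i$. The minimizing law has weights $1$ and $e^{-\beta(D\mp h_i)}$. Its entropy is at least its second largest probability. At the sites (\ref{window}) this is at least $\frac13e^{-\beta(D-\delta/2)}$, provided $|D-D_0|\le\delta/4$. Using the same laws as a trial state at $T'>T$, we obtain
\begin{equation}
f(T',D)\le f(T,D)-(T'-T)\,\frac\delta3\,e^{-\beta(D-\delta/2)} .
\end{equation}
Let $D\uparrow D_c(T)$. The paramagnetic entropy $-\partial_Tf_P=O(\beta e^{-\beta D})$ is smaller than the coefficient of $T'-T$ when $T$ is small. Hence $G(T',D_c(T))>0$ for $T'$ slightly above $T$. As $D_c$ is continuous, it is strictly increasing at low temperatures, and the entropy jumps upward when the paramagnet is heated into the glass. This completes (ii).

We next show that the RS solution is never exact, by a one-step perturbation in the spirit of Toninelli \cite{ton02}. For $0<q<1$, the convex function $\cP(q;0,\lambda)=\E\phi_\lambda(\sqrt q\,z)-\lambda q/2$ diverges as $\lambda\to\pm\infty$. The maximizer in Eq.~(\ref{phi}) is unique and equals $\phi_\lambda'(h)$ for almost every $h$. So the minimizing $\lambda$ satisfies $\E\phi_\lambda'(\sqrt q\,z)^2=q$. Put $F(z)=\phi_\lambda(\sqrt q\,z)$. For a small constant $\gamma=y>0$,
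\begin{equation}
\begin{split}
\cP(q;y,\lambda)&=\frac1y\ln\E e^{yF}-\frac{\lambda q}2-\frac{yq^2}4\\
&=R(q)+\frac y2\Big(\Var F-\frac{q^2}2\Big)+O(y^2).
\end{split}
\end{equation}
Since $F$ is even, its Hermite expansion gives $\Var F\le\frac12\E F'^2=q^2/2$, with equality only for a polynomial of degree at most two. But $F$ is Lipschitz and not constant, so the inequality is strict. For $q=1$, $\phi_\lambda-\lambda/2$ decreases uniformly to $|h|-V(1)$ as $\lambda\to\infty$, and the same argument applies to $F=|z|-V(1)$. Thus
\begin{equation}
P(q)<R(q)\qquad(0<q\le1).
\end{equation}
At an equilibrium self-overlap of the glass this gives $f>f_{RS}$. At $D_c$, for $T<2/3$, it gives $\max R>0$ and hence $D_{RS}>D_c$. This proves (iii).

The exact solution near $\mathcal C$ will be obtained from a martingale form of $\cP$. Let $B$ be a Brownian motion with filtration $\mathcal F_t$. The stochastic control representation of Eq.~(\ref{pde}) \cite{auf15,jag16} reads
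\[
\Phi(0,0)=\sup_{|u|\le1}\E\Big[\phi_\lambda\Big(B_q+\int_0^q\gamma u\,dt\Big)-\frac12\int_0^q\gamma u^2dt\Big].
\]
Here $u$ is adapted, and the supremum is attained at $u_t=\Phi'(t,X_t)$, where $dX=\gamma\Phi'(t,X)\,dt+dB$ and $X_0=0$. Insert Eq.~(\ref{phi}), with $x$ replaced by an $\mathcal F_q$-measurable variable $\xi\in[-1,1]$. For fixed $\xi$ the best control is $M_t=\E[\xi|\mathcal F_t]$, so
\begin{equation}\label{mart}
\cP=\sup_\xi\Big\{\E[\xi B_q-V(\xi)]+\frac\lambda2(\E\xi^2-q)
+\frac12\int_0^q\gamma\,(\E M_t^2-t)\,dt\Big\}.
\end{equation}
Formulas of this kind for Ising spins are due to El Alaoui, Montanari and Sellke \cite{ams21} and to Mourrat \cite{mou23}. If $\E M_t^2=t$ on $[0,q]$, the expression in braces does not depend on $(\gamma,\lambda)$. Therefore an admissible pair $(\gamma,\lambda)$ whose optimal $\xi$ has this property minimizes $\cP$. We now construct such a pair.

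By Eq.~(\ref{neg}), only small $q$ matter near $\mathcal C$. We may also assume $V''\ge7/4$ and $a\le9/4$. All estimates below are uniform in this neighborhood. Let $\frac12\le\lambda\le\frac32$, and let $\gamma:[0,q]\to[0,1]$ be continuous, though not necessarily monotone. Then $x=\phi_\lambda'(h)$ solves $x=\psi'(h+\lambda x)$, and $1-\lambda\psi''\ge1/7$. Hence $0<\phi_\lambda''\le4$, and all derivatives of $\phi_\lambda$ of positive order are bounded. Differentiating Eq.~(\ref{pde}) and using the maximum principle gives $|\Phi'|\le1$ and $0\le\Phi''\le4/(1-4q)\le5$. Each higher derivative solves a linear equation with bounded coefficients and source, so it too is bounded. By the control representation $\Phi$ is uniformly Lipschitz in $(\gamma,\lambda)$, and by interpolation its $h$-derivatives are continuous in $(\gamma,\lambda)$.

Put $U_k(t)=\partial_h^k\Phi(t,X_t)$. It\^o's formula gives
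\begin{equation}\label{ito}
\begin{gathered}
dU_1=U_2\,dB,\qquad dU_2=-\gamma U_2^2\,dt+U_3\,dB,\\
dU_3=-3\gamma U_2U_3\,dt+U_4\,dB .
\end{gathered}
\end{equation}
By parity $U_1(0)=U_3(0)=0$, so $\E U_3^2=O(q)$. Moreover $\Phi''(t,h)=(a-\lambda)^{-1}+O(q+|h|)$, so $\E U_2^3$ is bounded away from zero. Consider the map
\begin{equation}\label{map}
\hat\gamma(t)=\frac{\E U_3^2}{2\,\E U_2^3},\qquad
\hat\lambda=\lambda-1+\frac1{U_2(0)} .
\end{equation}
The ratio is the one familiar from the marginality condition of the Parisi solution \cite{som84,auf15b}. We have $\hat\gamma=O(q)$ and $\hat\lambda=a-1+O(q)$, and $\hat\gamma$ is uniformly Lipschitz by Eq.~(\ref{ito}). For small $q$, Eq.~(\ref{map}) is thus a continuous compact map of our closed convex set of pairs into itself. By Schauder's theorem it has a fixed point. At this point $U_2(0)=1$ and
\[
\frac d{dt}\E U_2^2=\E U_3^2-2\gamma\,\E U_2^3=0 .
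\]
Hence $\E U_2^2=1$ and $\E U_1^2=t$ on $[0,q]$.

It remains to show that the fixed point is increasing. Repeated use of It\^o's formula in Eq.~(\ref{map}) shows that $\gamma$ is smooth, and the first derivative is given by
\begin{equation}\label{mono}
2\,\E U_2^3\;\frac{d\gamma}{dt}=\E\big[U_4^2-12\gamma U_2U_3^2+6\gamma^2U_2^4\big].
\end{equation}
The Malliavin derivative of $X_t$ at time $s\le t$ is $\exp\int_s^t\gamma U_2\le e^{5q}$. By symmetry $\E U_3=0$. The Poincar\'e inequality on Wiener space therefore gives
\[
\E U_3^2\le te^{10q}\,\E U_4^2\le2q\,\E U_4^2 .
\]
So the right side of Eq.~(\ref{mono}) is at least $(1-120q)\,\E U_4^2$. For $t>0$ the variable $X_t$ has a positive density. The function $\Phi(t,\cdot)$ is even, Lipschitz and not constant, so it is not a polynomial. Hence $\E U_4^2>0$, and $d\gamma/dt>0$ on $(0,q]$ for small $q$.

The pair $(\gamma,\lambda)$ is thus admissible. Its optimal variable in Eq.~(\ref{mart}) is $\xi=\phi_\lambda'(X_q)$, with $M=U_1$. It follows that the pair minimizes $\cP$, and that
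\begin{equation}\label{EL}
P(q)=\E[\xi B_q-V(\xi)],\qquad
V'(\xi)=B_q+\int_0^q\Big(\lambda+\int_t^q\gamma\Big)dM_t .
\end{equation}
The second equation is the stationarity condition in Eq.~(\ref{mart}), which holds because $|\xi|<1$. For any other minimizing pair, the same $\xi$ attains the supremum in Eq.~(\ref{mart}) and so satisfies the corresponding condition. Subtracting and using It\^o's isometry, we find that $\lambda+\int_t^q\gamma$ is the same for both pairs. The minimizer is therefore unique, up to values of $\gamma$ on a null set. This proves (iv).

We can now measure the effect of RSB. Since $\E\phi_\lambda'(B_q)^2=q[(a-\lambda)^{-2}+O(q)]$, the RS minimizer is $\lambda_0=a-1+O(q)$. Write $\phi=\phi_{\lambda_0}$ and $\xi_0=\phi'(B_q)$, and put
\[
\eta(t)=\lambda-\lambda_0+\int_t^q\gamma=O(q),\qquad Y=\int_0^q\eta\,dM .
\]
Eq.~(\ref{EL}) says that $\xi=\phi'(B_q+Y)$. We have $\phi''(h)=1+O(q+h^2)$ and $\E Y^2=\int\eta^2$. As $U_2$ is bounded, the Burkholder inequality bounds each $L^k$ norm of $Y$ by a multiple of $\|Y\|_2$. Using $\E\xi^2=q$ and Taylor's formula, we get
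\begin{equation}\label{diff1}
\begin{split}
R(q)-P(q)&=\E\big[\phi(B_q)-\phi(B_q+Y)+Y\phi'(B_q+Y)\big]\\
&=\frac{1+O(q)}2\int_0^q\eta^2dt .
\end{split}
\end{equation}
In the same way $\xi_0=\xi-Y-r$, where $\|r\|_2=O(q)\|Y\|_2$. The variable $r$ is centered, so $r=\int r_t\,dB$ and
\[
\xi_0=\int_0^q\big[(1-\eta)U_2-r_t\big]\,dB .
\]
Let $\Gamma(t)=\E\,(\E[\xi_0|\mathcal F_t])^2$. Since $\E U_2^2=1$, the triangle inequality gives
\begin{equation}\label{tri}
\big|\sqrt{\Gamma'(t)}-1+\eta(t)\big|\le\|r_t\|_2 .
\end{equation}

The function $\Gamma$ is explicit. Let $e_k$ be the coefficients of $\phi'(\sqrt q\,z)/\sqrt q$ in the orthonormal Hermite basis. Only odd $k$ occur, $\sum e_k^2=1$, and $\Gamma(qs)=q\sum e_k^2s^k$. Thus
\begin{equation}
\Gamma'(qs)=1+g(s),\qquad g(s)=\sum_{k\ge3}e_k^2\,(ks^{k-1}-1).
\end{equation}
Put $\omega=a-\lambda_0$. Inverting $h=V'(x)-\lambda_0x$ with the help of Eq.~(\ref{taylor}) gives
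\[
\phi'(h)=\frac h\omega+\alpha_3h^3+\alpha_5h^5+O(|h|^7),\qquad
\alpha_3=-\frac{4b}{\omega^4},\quad\alpha_5=-\frac{6c}{\omega^6}+\frac{48b^2}{\omega^7}.
\]
The remainder bound holds for all $h$, and the derivative of the remainder is $O(h^6)$. Consequently $\sum_{k\ge7}ke_k^2=O(q^6)$ and
\begin{equation}\label{herm}
e_3=\sqrt6\,(\alpha_3q+10\alpha_5q^2)+O(q^3),\qquad
e_5=\sqrt{120}\,\alpha_5q^2+O(q^3).
\end{equation}
In particular $g=O(q^2)$. By Eq.~(\ref{tri}), $\eta(qs)$ equals $-g(s)/2$ up to a relative error $O(q)$ in $L^2[0,1]$. Eq.~(\ref{diff1}) becomes
\begin{equation}\label{diff}
R(q)-P(q)=\frac q8\,\big(1+O(q)\big)\int_0^1g(s)^2\,ds .
\end{equation}
The condition $\E\xi_0^2=q$ gives $\omega=1+O(|b|q+q^2)$, and direct integration gives
\[
\frac{R(q)}q=1-\frac a2+\frac{(\omega-1)^2}{2\omega}+\frac34\alpha_3q+\frac52\alpha_5q^2+O(q^3).
\]
Together with Eq.~(\ref{diff}), this shows that both $P(q)/q$ and $R(q)/q$ have the form
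\begin{equation}\label{landau}
1-\frac a2-3bq-15cq^2+O(b^2q^2+q^3).
\end{equation}

To prove (v), take $T=2/3-\tau$ and $D=D_s+v\tau^2$ with $0\le v\le2$. From Eq.~(\ref{taylor}),
\[
\frac a2=1+v\tau^2+O(\tau^3),\qquad b=-\frac98\tau+O(\tau^2),\qquad c=\frac3{20}+O(\tau).
\]
Expression (\ref{landau}) is then
\begin{equation}
\Big(\frac{81}{64}-v\Big)\tau^2-\frac94\Big(q-\frac{3\tau}4\Big)^2+O(\tau^3+q^3).
\end{equation}
Values of $q$ that are not small are excluded by Eq.~(\ref{neg}). So both $D_c$ and $D_{RS}$ satisfy Eq.~(\ref{line}). For $D_c\le D\le D_{RS}$, every $q>0$ with $R(q)\ge0$ satisfies $q=3\tau/4+O(\tau^{3/2})$. For such $q$ we have $\alpha_3\sim6q$ and $\alpha_5\to-9/10$. Eq.~(\ref{herm}) gives $e_3^2\sim54\,q^4$ and $e_5^2\sim\frac{486}5q^4$, so that
\begin{gather}
g(s)=54\,q^4\Big(9s^4+3s^2-\frac{14}5+o(1)\Big),\label{g}\\
\frac{R(q)-P(q)}q\sim\frac{54^2}8\cdot\frac{1868}{175}\,q^8\sim K\tau^8 .\label{gapK}
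\end{gather}

Let $\bar R(D)$ be the maximum of $R(q)/q$ over $\tau/2\le q\le\tau$. It vanishes at $D_{RS}$. At $D_c$ we have $P\le0$, with equality at the coexisting self-overlap. Applying Eq.~(\ref{gapK}) at that self-overlap and at the maximizer of $R/q$ gives matching lower and upper bounds, and so $\bar R(D_c)\sim K\tau^8$. By Eq.~(\ref{dV}), $\partial_DV=x^2[1+O(\tau+x^2)]$, and hence
\[
\partial_D\big(R(q)/q\big)=-\E\,\partial_DV(\xi_0)/q=-1+O(\tau)
\]
in this range. This proves Eq.~(\ref{shift}). Finally, the concave functions $\eta(qs)/q^4$ converge in $L^2[0,1]$ to $-27(9s^4+3s^2-14/5)$, by Eq.~(\ref{g}). Their derivatives $-\gamma(qs)/q^3$ therefore converge on $(0,1)$, which is Eq.~(\ref{shape}).

The same formulas apply when a point of $\mathcal C$ with $p>1/3$ is approached from the glass. There $b>0$, the maximizers of $P$ and $R$ both satisfy $q\sim(2-a)/(12b)$, and $e_3^2\sim96b^2q^2$. Eq.~(\ref{diff}) gives
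\begin{equation}
f-f_{RS}\sim\frac{4608}5\,b^4q^5 .
\end{equation}
For $p=1$, which is the original BSY model, this reads $f-f_{RS}\sim(2-T)^5/45$.

In conclusion, the continuous line, the tricritical point and the reentrance found in \cite{cos10} are exact properties of the naive model, whereas its RS first-order line is incorrect at every $T<2/3$. Near the tricritical point the paramagnet coexists with a glass that has full RSB. There the RS line is accurate through seventh order in $2/3-T$ and fails at eighth order, by the amount given in Eq.~(\ref{shift}). We have not proved that the breaking remains full far from the critical line, nor that $D_c$ has only one local maximum.

\begin{thebibliography}{99}
\bibitem{sch04} N. Schupper and N. M. Shnerb, Phys. Rev. Lett. \textbf{93}, 037202 (2004).
\bibitem{cri05} A. Crisanti and L. Leuzzi, Phys. Rev. Lett. \textbf{95}, 087201 (2005).
\bibitem{gha77} S. K. Ghatak and D. Sherrington, J. Phys. C \textbf{10}, 3149 (1977).
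\bibitem{cys94} F. A. da Costa, C. S. O. Yokoi and S. R. Salinas, J. Phys. A \textbf{27}, 3365 (1994).
\bibitem{cri04} A. Crisanti and L. Leuzzi, Phys. Rev. B \textbf{70}, 014409 (2004); arXiv:cond-mat/0402243.
\bibitem{pan05} D. Panchenko, Rev. Math. Phys. \textbf{17}, 793 (2005); arXiv:math/0405362.
\bibitem{bsy86} A. J. Bray, H. Sompolinsky and C. Yu, J. Phys. C \textbf{19}, 6389 (1986).
\bibitem{cos10} F. A. da Costa, \textit{Tricriticality and Reentrance in a Naive Spin-Glass Model}, arXiv:1005.3334 (2010).
\bibitem{zho25} Y. Zhou, arXiv:2504.00269 (2025).
\bibitem{lop26} P. Lopatto, arXiv:2607.11756 (2026).
\bibitem{che26} H.-B. Chen, arXiv:2607.18032 (2026).
\bibitem{auf17} A. Auffinger and W.-K. Chen, Ann. Probab. \textbf{45}, 4617 (2017).
\bibitem{ton02} F. L. Toninelli, Europhys. Lett. \textbf{60}, 764 (2002).
\bibitem{auf15} A. Auffinger and W.-K. Chen, Commun. Math. Phys. \textbf{335}, 1429 (2015).
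\bibitem{jag16} A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. \textbf{144}, 3135 (2016).
\bibitem{ams21} A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. \textbf{49}, 2922 (2021); arXiv:2001.00904.
\bibitem{mou23} J.-C. Mourrat, arXiv:2308.10715 (2023).
\bibitem{som84} H.-J. Sommers and W. Dupont, J. Phys. C \textbf{17}, 5785 (1984).
\bibitem{auf15b} A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields \textbf{161}, 817 (2015).
\end{thebibliography}

\end{document}
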